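\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathcal L}
\newcommand{\cd}{\mathcal D}
\newcommand{\one}{\mathbbm 1}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[The strong Borel--Cantelli lemma for recurrence]{A short proof of the strong dynamical Borel--Cantelli lemma for recurrence under exponential decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A05, 37B20}
\keywords{recurrence, strong dynamical Borel--Cantelli lemma, decay of correlations}

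\begin{abstract}
Consider a piecewise continuous map of $[0,1]^d$ which preserves a probability measure with density $h\in L^q$, $q>1$, and has exponential decay of correlations. Under geometric conditions on the branches, Y.~He determined how often a typical point $\bx$ returns to shrinking hyperrectangles centered at $\bx$. The number of returns is finite if the sum of the volumes converges, and is asymptotic to $h(\bx)$ times the partial sums if it diverges. We give a short proof in which both cases follow from one variance estimate. It also gives a counting formula, with an error term, for arbitrary sequences of hyperrectangles.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a separable metric space $X$ preserving a Borel probability measure $\mu$. By Poincar\'e's recurrence theorem, the orbit of almost every point comes back arbitrarily close to that point. Boshernitzan \cite{Bo} attached a rate to this statement: if the $\alpha$-dimensional Hausdorff measure of $X$ is $\sigma$-finite, then
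\[
\liminf_{n\to\infty}n^{1/\alpha}\dist(T^nx,x)<\infty\quad\text{for $\mu$-a.e.\ $x$}.
\]

For prescribed radii $r_n$, this suggests two questions. The first is whether $T^nx\in B(x,r_n)$ infinitely often. For many rapidly mixing systems the answer is a zero-one law governed by a series of volumes; see \cite{HeLiao,HLSW,KKP}. The second is how the number of such returns grows, and an asymptotic formula for it is called a \emph{strong dynamical Borel--Cantelli lemma}. Persson \cite{Pe} and Rodriguez Sponheimer \cite{RS} proved such formulas for targets that shrink slowly and regularly. He \cite{He} removed these restrictions for a class of absolutely continuous systems on the cube, including the Gauss map, $\beta$-transformations and expanding toral endomorphisms. Counting results with error terms are also known for piecewise linear maps \cite{LLSV}, under a short return assumption \cite{PRS}, and for self-conformal systems \cite{HuLV}; see the survey \cite{HeLV}. Our purpose is to give a short proof of the theorem of \cite{He}.

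We first fix the setting. We use the maximum norm $|\cdot|$ on $\R^d$, and write $\lm^d$ for Lebesgue measure and $A_\varepsilon$ for the $\varepsilon$-neighbourhood of $A$. A \emph{hyperrectangle} is a product of $d$ bounded intervals of any kind, possibly degenerate or empty. The norm $\|f\|_\theta$ of a function on $[0,1]^d$ is the sum of its supremum norm and its $\theta$-H\"older constant, and $|g|_1=\int|g|\dif\mu$.

Let $T\colon[0,1]^d\to[0,1]^d$ preserve a Borel probability measure $\mu$. Let $\{U_i\}_{i\in\mathcal I}$ be countably many disjoint open sets whose closures cover $[0,1]^d$ and on each of which $T$ is continuous. The conditions of \cite{He} are as follows.

\smallskip
\noindent\textit{Condition I}. For some $\theta\in(0,1]$ and $C,\tau>0$,
\[
\bigg|\int f\cdot g\circ T^n\dif\mu-\int f\dif\mu\int g\dif\mu\bigg|\le Ce^{-\tau n}\|f\|_\theta|g|_1
\]
whenever $f$ is $\theta$-H\"older, $g\in L^1(\mu)$ and $n\ge0$.

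\smallskip
\noindent\textit{Condition II}. We have $\mathrm d\mu=h\dif\lm^d$ with $h\in L^q(\lm^d)$ and $q>1$. We put $h=0$ outside the cube.

\smallskip
\noindent\textit{Condition III}. For some $L>0$, we have $|T\bx-T\by|\ge L|\bx-\by|$ whenever $\bx$ and $\by$ lie in the same $U_i$.

\smallskip
\noindent\textit{Condition IV}. For some $\alpha,\varepsilon_0,K_1>0$, we have $\lm^d((\partial U_i)_\varepsilon)\le K_1\varepsilon^\alpha$ for all $i$ and all $0<\varepsilon<\varepsilon_0$.

\smallskip
\noindent\textit{Condition V}. For some $\mathcal A\subset[0,1]^d$ and $\beta_1,\beta_2,K_2>0$, and all $0<r<1$,
\[
\#\{i:U_i\nsubseteq\mathcal A_r\}\le K_2r^{-\beta_1}\quad\text{and}\quad\lm^d(\mathcal A_r)\le K_2r^{\beta_2}.
\]

\begin{rem}
Continuity of $T$ on each $U_i$ is not written among the conditions in \cite{He}, but it is tacitly assumed there. The proof of \cite[Lemma 2.4]{He} moves boundaries through the inverse branches, so it treats the branches as homeomorphisms, and that lemma is false without continuity. (Take the tent map with the intervals cut out by $1/4$ and $1/2$, and redefine $Tx=1-2x$ at the rational points of $U_1=(0,1/4)$. Conditions I--V persist, but the cylinder $U_1\cap T^{-1}U_1$ has boundary $[0,1/8]$.) Moreover, \cite{He} imposes Condition III on $\overline{U_i}$, which for the Gauss map can only refer to the continuous extension of the branch. We therefore state continuity explicitly, and make no claim about discontinuous branches.
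\end{rem}

For $\bx\in[0,1]^d$ and $\br\in(\R_{\ge0})^d$, put $R(\bx,\br)=\prod_{j=1}^d[x_j-r_j,x_j+r_j]$. Given any sequence $\br_n=(r_{n,1},\dots,r_{n,d})\in(\R_{\ge0})^d$, write
\[
\gamma_n=r_{n,1}\cdots r_{n,d}\qquad\text{and}\qquad A_N(\bx)=\sum_{n=1}^N\one_{R(\bx,\br_n)}(T^n\bx).
\]

\begin{thm}[{\cite[Theorem 1.2]{He}}]\label{t:main}
Assume Conditions I--V. If $\sum\gamma_n<\infty$, then for $\mu$-almost every $\bx$ there are only finitely many $n$ with $T^n\bx\in R(\bx,\br_n)$. If $\sum\gamma_n=\infty$ and $|\br_n|\to0$, then
\[
\lim_{N\to\infty}\frac{A_N(\bx)}{\sum_{n=1}^N2^d\gamma_n}=h(\bx)\quad\text{for $\mu$-a.e.\ $\bx$}.
\]
\end{thm}

We deduce both assertions from the following formula, which needs no assumption on $\{\br_n\}$.

\begin{thm}\label{t:count}
Assume Conditions I--V, and let $\Psi_N(\bx)=\sum_{n=1}^N\mu(R(\bx,\br_n))$. For $\mu$-almost every $\bx$ and all $N\ge1$,
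\[
A_N(\bx)=\Psi_N(\bx)+O_{\bx}\big(1+\Psi_N(\bx)^{3/4}\big).
\]
\end{thm}

\begin{rem}
Following \cite{KKP}, the proof in \cite{He} rescales each target so that its measure does not depend on $\bx$. It then estimates first and second moments separately, applies Sprind\v zuk's lemma, and undoes the rescaling. We instead subtract from each indicator function the measure of its own target. The main terms then cancel, and all errors can be bounded crudely. The other change is Lemma~\ref{l:cubes}: a one-step estimate, iterated by the invariance of $\mu$, replaces the counting of cylinders and the study of their boundaries. The only result we quote, beyond basic measure theory, is the classical differentiation theorem that identifies the limit as $h(\bx)$.
\end{rem}

\begin{rem}
Lemma~\ref{l:mix} is standard and is essentially \cite[Lemma 2.3]{He}; we include its proof. Freezing the center on small cubes, separating the ranges $m\ge\sqrt n$ and $m<\sqrt n$, and using the differentiation theorem are all taken from \cite{He}, which builds on \cite{HeLiao}. Main terms depending on the point also occur in \cite{HuLV}. The stopping argument in Lemma~\ref{l:as} is modelled on L\'evy's conditional Borel--Cantelli lemma \cite[\S12.15]{Wi}. The one-step estimate is a discrete form of the fact that the inverse of a Lipschitz homeomorphism has bounded variation; cf.\ \cite{HKO}. We have not optimized the exponent $3/4$, and the error terms in \cite{HuLV,LLSV,PRS} are smaller in their settings.
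\end{rem}

\section{Correlations of hyperrectangles and images of cubes}

Constants implied by $\ll$ and $O$ depend only on the system, while those in $O_\bx$ may also depend on the point and the targets. Put $s=1-1/q$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\mu(F)\ll\lm^d(F\cap[0,1]^d)^s
\end{equation}
for measurable $F$. If $R$ is a hyperrectangle, then $(\partial R)_\varepsilon$ is covered by $2d$ slabs of width $2\varepsilon$, so
\begin{equation}\label{eq:shell}
\mu((\partial R)_\varepsilon)\ll\varepsilon^s.
\end{equation}

\begin{lem}\label{l:mix}
Let $\eta=s\tau/2$. For every hyperrectangle $R$, every $g\in L^1(\mu)$ and every $n\ge0$,
\[
\int_Rg\circ T^n\dif\mu=\mu(R)\int g\dif\mu+O(e^{-\eta n}|g|_1).
\]
\end{lem}

\begin{proof}
We may assume that $g\ge0$ and $R\ne\emptyset$. With $\varepsilon=e^{-\tau n/2}$, let
\[
f_-=\min\{1,\dist(\cdot,\R^d\setminus R)/\varepsilon\},\qquad f_+=\max\{0,1-\dist(\cdot,R)/\varepsilon\}.
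\]
Then $f_-\le\one_R\le f_+$, with equality outside $(\partial R)_\varepsilon$, and $\|f_\pm\|_\theta\le2/\varepsilon$. By Condition I and \eqref{eq:shell},
\[
\int f_\pm\cdot g\circ T^n\dif\mu=\big(\mu(R)+O(\varepsilon^s+e^{-\tau n}/\varepsilon)\big)|g|_1.
\]
The integral in the statement lies between these two.
\end{proof}

Let $\cd_k$ be the partition of $[0,1]^d$ into $2^{dk}$ dyadic cubes of side $2^{-k}$. (Dyadic intervals are half-open, except that the last one contains $1$.) We say that $\cd_k$ \emph{splits} a set if the set meets more than one of these cubes. Conditions III--V and continuity are used only in the next lemma.

\begin{lem}\label{l:cubes}
There is $a>0$ such that, for all integers $m,l\ge1$, the cubes $Q\in\cd_{(m+1)l}$ for which $\cd_l$ splits $T^mQ$ have total $\mu$-measure $O(m2^{-al})$.
\end{lem}

\begin{proof}
For $k\ge1$, let $W_k$ be the union of the cubes $Q\in\cd_{k+l}$ for which $\cd_k$ splits $TQ$. We first show that, uniformly in $k$,
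\begin{equation}\label{eq:onestep}
\mu(W_k)\ll2^{-al}.
\end{equation}

Put $\varepsilon=2^{-k-l}$, and let $H$ be the union of the boundaries of the cubes of $\cd_k$. Suppose that $Q\in\cd_{k+l}$ lies in $W_k$ and meets $U_i$. If $Q\nsubseteq U_i$, then $Q$ meets $\partial U_i$. If $Q\subset U_i$, then $TQ$ is connected and split by $\cd_k$, so it meets $H$. Thus
\[
W_k\cap U_i\subset(\partial U_i)_{2\varepsilon}\cup(U_i\cap T^{-1}H)_{2\varepsilon}.
\]
The set $H$ is covered by $O(2^k\varepsilon^{1-d})$ sets of diameter at most $\varepsilon$. By Condition III, their preimages in $U_i$ have diameter at most $\varepsilon/L$. Together with Condition IV, this gives
\[
\lm^d(W_k\cap U_i)\ll\varepsilon^\alpha+2^k\varepsilon\ll2^{-\kappa l},\qquad\kappa=\min\{1,\alpha\};
\]
the first inequality is trivial if $2\varepsilon\ge\varepsilon_0$. Each $\partial U_i$ is null by Condition IV, so the $U_i$ cover almost all of the cube. Condition V now yields
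\[
\lm^d(W_k)\ll r^{\beta_2}+r^{-\beta_1}2^{-\kappa l}\qquad(0<r<1).
\]
Taking $r=2^{-\kappa l/(\beta_1+\beta_2)}$ and using \eqref{eq:holder}, we obtain \eqref{eq:onestep} with $a=s\kappa\beta_2/(\beta_1+\beta_2)$.

Now suppose that $Q\in\cd_{(m+1)l}$ contains a point $\bx$ outside
\[
W=\bigcup_{j=0}^{m-1}T^{-j}W_{(m-j)l}.
\]
By induction on $j=0,\dots,m$, the set $T^jQ$ lies in the cube of $\cd_{(m+1-j)l}$ containing $T^j\bx$. In particular, $\cd_l$ does not split $T^mQ$. Hence all the cubes in the statement lie in $W$, and $\mu(W)\ll m2^{-al}$ by \eqref{eq:onestep} and invariance.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:count}}

Put $k_n=\lceil n^{1/4}\rceil$. A \emph{dyadic target system} assigns to each $n\ge1$ and $\bx\in[0,1]^d$ a hyperrectangle $B_n(\bx)$, possibly empty, which is a union of cubes of $\cd_{k_n}$ and depends only on the cube of $\cd_{k_n}$ containing $\bx$. For such a system, write
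\[
p_n(\bx)=\mu(B_n(\bx)),\qquad P_N=\sum_{n=1}^Np_n,\qquad Z_n(\bx)=\one_{B_n(\bx)}(T^n\bx)-p_n(\bx).
\]
Note that $|Z_n|\le1$. We prove the counting formula for dyadic target systems, and then squeeze $R(\bx,\br_n)$ between two of them.

\subsection{Estimating the correlations of $Z_m$ and $Z_n$}

\begin{lem}\label{l:var}
Uniformly over all dyadic target systems and all $N\ge1$,
\[
\int\bigg(\sum_{n=1}^NZ_n\bigg)^2\dif\mu\ll1+\int P_N\dif\mu.
\]
\end{lem}

\begin{proof}
After expanding the square, it is enough to prove that for $1\le m\le n$,
\begin{equation}\label{eq:cov}
\bigg|\int Z_mZ_n\dif\mu\bigg|\ll e^{-\eta(n-m)}\int p_n\dif\mu+n^{-3}.
\end{equation}

Suppose first that $m\ge\sqrt n$. On a cube $Q\in\cd_{k_n}$, both targets $B=B_m(\bx)$ and $B'=B_n(\bx)$ are constant. So $Z_mZ_n=g\circ T^m$ on $Q$, where
\[
g=\big(\one_B-\mu(B)\big)\big(\one_{B'}\circ T^{n-m}-\mu(B')\big).
\]
We have $|g|\le1$ and, by Lemma~\ref{l:mix},
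\[
\int g\dif\mu=\mu(B\cap T^{-(n-m)}B')-\mu(B)\mu(B')=O\big(e^{-\eta(n-m)}\mu(B')\big).
\]
A second application of Lemma~\ref{l:mix} gives
\[
\bigg|\int_QZ_mZ_n\dif\mu\bigg|\ll e^{-\eta(n-m)}\mu(Q)\mu(B')+e^{-\eta m}.
\]
Summing over $Q$ proves \eqref{eq:cov}, since $2^{dk_n}e^{-\eta\sqrt n}\ll n^{-3}$.

Suppose next that $m<\sqrt n$, and let $Q\in\cd_{(m+1)k_n}$. Again $B=B_m(\bx)$ and $B'=B_n(\bx)$ are constant on $Q$. If $\cd_{k_n}$ does not split $T^mQ$, then $Z_m$ is constant on $Q$, because $B$ is a union of cubes of $\cd_{k_n}$. For such $Q$, Lemma~\ref{l:mix} gives
\[
\bigg|\int_QZ_mZ_n\dif\mu\bigg|\le\bigg|\int_QZ_n\dif\mu\bigg|=\big|\mu(Q\cap T^{-n}B')-\mu(Q)\mu(B')\big|\ll e^{-\eta n}.
\]
The other cubes have total measure $O(m2^{-ak_n})$ by Lemma~\ref{l:cubes}. Since $(m+1)k_n\le4n^{3/4}$, we conclude that
\[
\bigg|\int Z_mZ_n\dif\mu\bigg|\ll2^{d(m+1)k_n}e^{-\eta n}+m2^{-ak_n}\ll n^{-3}.\qedhere
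\]
\end{proof}

\subsection{Counting the visits to dyadic targets}

\begin{lem}\label{l:as}
For every dyadic target system and $\mu$-almost every $\bx$,
\[
\sum_{n=1}^N\one_{B_n(\bx)}(T^n\bx)=P_N(\bx)+O_\bx\big(1+P_N(\bx)^{3/4}\big).
\]
\end{lem}

\begin{proof}
For $t\ge1$, let
\[
S_t(\bx)=\sum_{n:\,P_n(\bx)\le t}\one_{B_n(\bx)}(T^n\bx),\qquad M_t(\bx)=\sum_{n:\,P_n(\bx)\le t}p_n(\bx)\le t.
\]
The function $P_n$ is constant on the cubes of $\cd_{k_n}$. Replacing $B_n(\bx)$ by the empty set whenever $P_n(\bx)>t$ therefore gives another dyadic target system. Applying Lemma~\ref{l:var} to it and using Fatou's lemma, we get $\int(S_t-M_t)^2\dif\mu\ll t$. Hence $\sum_{j\ge1}j^{-6}(S_{j^4}-M_{j^4})^2$ is integrable, and for almost every $\bx$,
\[
S_{j^4}(\bx)=M_{j^4}(\bx)+O_\bx(j^3)\quad\text{for all $j\ge1$}.
\]

Fix such a point $\bx$. Given $N$, let $\Sigma$ be the sum in the statement, and let $j\ge1$ be the least integer with $P_N\le j^4$. Then
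\[
\Sigma\le S_{j^4}\le j^4+O_\bx(j^3).
\]
If $j\ge2$, put $t=(j-1)^4$, so that $t<P_N$. Then $P_n\le t$ forces $n<N$, and $M_t>t-1$ because every $p_n\le1$. Consequently
\[
\Sigma\ge S_t\ge(j-1)^4-O_\bx(j^3).
\]
This lower bound for $\Sigma$ is trivial when $j=1$. Since $(j-1)^4\le P_N\le j^4$, we have $\Sigma=P_N+O_\bx(j^3)$ and $j^3\ll1+P_N^{3/4}$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{t:count}]
For $\bx\in Q\in\cd_{k_n}$, let $B_n^+(\bx)$ be the union of the cubes of $\cd_{k_n}$ that meet the hyperrectangle $\bigcup_{\bx'\in Q}R(\bx',\br_n)$. Let $B_n^-(\bx)$ be the union of those contained in the hyperrectangle $\bigcap_{\bx'\in Q}R(\bx',\br_n)$. These are two dyadic target systems, and
\[
B_n^-(\bx)\subset R(\bx,\br_n)\cap[0,1]^d\subset B_n^+(\bx).
\]
A point of $B_n^+(\bx)\setminus B_n^-(\bx)$ is within $2\cdot2^{-k_n}$ both of $R(\bx,\br_n)$ and of its complement, and hence of its boundary. By \eqref{eq:shell},
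\[
\mu(B_n^\pm(\bx))=\mu(R(\bx,\br_n))+O(2^{-sk_n}).
\]
These errors are summable, so $P_N=\Psi_N+O(1)$ for both systems. As $A_N(\bx)$ lies between their counting functions, the theorem follows from Lemma~\ref{l:as}.
\end{proof}

It remains to compare $\Psi_N$ with the sum of the volumes.

\begin{thm}[Strong differentiation theorem \cite{JMZ}]\label{t:diff}
Let $f\in L^q(\R^d)$ with $q>1$. For $\lm^d$-almost every $\bx$, the average of $f$ over a hyperrectangle of positive volume containing $\bx$ tends to $f(\bx)$ as the diameter of the hyperrectangle tends to $0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Fubini's theorem,
\[
\int_{[0,1]^d}\mu(R(\bx,\br_n))\dif\lm^d(\bx)\le2^d\gamma_n.
\]
So if $\sum\gamma_n<\infty$, then $\sup_N\Psi_N(\bx)<\infty$ for $\lm^d$-almost every $\bx$, and hence for $\mu$-almost every $\bx$. By Theorem~\ref{t:count}, $\sup_NA_N(\bx)<\infty$ almost surely.

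Now let $\sum\gamma_n=\infty$ and $|\br_n|\to0$. By Theorem~\ref{t:diff}, for $\mu$-almost every $\bx$,
\[
\mu(R(\bx,\br_n))=(h(\bx)+o(1))\,2^d\gamma_n\quad\text{as $n\to\infty$},
\]
where both sides vanish if $\gamma_n=0$. Summing, we obtain
\[
\Psi_N(\bx)=(h(\bx)+o(1))\sum_{n=1}^N2^d\gamma_n.
\]
The error term in Theorem~\ref{t:count} is therefore $o\big(\sum_{n=1}^N\gamma_n\big)$, and the required limit follows.
\end{proof}

\end{document}
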